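# Generic Scale Invariance in the Broken-Symmetry Phase of a Euclidean Quantum $\lambda\varphi^4_{d+1}$ Model with Quenched Disorder

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the Euclidean quantum $\lambda\varphi^4$ model on $\mathbb Z^d\times S^1$, $d\ge3$, in a Gaussian random field that is constant along the compactified direction. Tree-level and one-loop calculations for single moments of the partition function have suggested that its ordered phase shows generic scale invariance. We prove this nonperturbatively for the quenched correlation function itself, and we determine the exponent. For weak coupling and weak nonzero disorder, the averaged connected correlation between opposite points of a circle of length $L$ is $L^{-1+o(1)}$. The result is uniform in the volume and holds for all large $L$, so no length has to be tuned. All disorder moments of order $p\ge1$ of this correlation have the same exponent, and the $p$th moment of the local susceptibility is $L^{p-1+o(1)}$. An integrated form of the result holds at zero temperature. The power law is produced by rare droplets whose two orientations are nearly degenerate.

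## I. Introduction

This paper determines how a quenched random field changes the decay of correlations of a quantum scalar field whose discrete symmetry is spontaneously broken. The Imry–Ma argument [1] predicts that order survives weak disorder only for $d>2$. Order in $d\ge3$ has been proved for the classical Ising model [2,3] and the classical lattice $\varphi^4$ model [4]. Its absence in $d\le2$ is known also for quantum spin systems [5]. Much less is known about correlations in imaginary time, along which the disorder is constant. A discrete symmetry has no Goldstone modes, so a power law on an open set of parameters, called generic scale invariance, would have to come from the disorder.

Heymans, Svaiter and Krein [6] studied this problem by expanding the quenched free energy in moments of the partition function. At tree level they found one moment whose correlation decays as $\tau^{-2}$. At one loop they found a denumerable family of moments that become critical at special compactified lengths, and they read this as a sign of generic scale invariance. Reference [7] extends the analysis to a continuous symmetry. These calculations concern single terms of an alternating series, and they leave two questions open. Does a power law survive in the quenched average, at lengths that are not tuned? If so, what is its exponent?

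Droplet theories suggest where to look. Huse and Fisher [8] argued that rare, nearly degenerate droplets control relaxation in ordered classical random magnets. Thill and Huse [9] treated the droplets of a quantum spin glass as two-level systems. Senthil [10] used tunneling between nearly degenerate minima to predict activated scaling at the critical point of the quantum random-field Ising model. Balog, Šaravanja and Fedorenko [11] recently obtained such scaling from a truncated functional renormalization group. On the rigorous side, Yin and Lucas [12] proved Peierls bottleneck bounds for gapless quantum magnets. We know of no earlier proof of algebraic decay in the ordered phase of a quantum random-field model.

Here we answer both questions for the lattice-regularized model at weak coupling: the power law survives, and its exponent is one. The mechanism follows the picture of Refs. [8–10]. A shift of order $1/R$ in the field can make a droplet of side $R$ degenerate, at a cost $\exp(-CR^{d-2})$ in probability. The tunneling time of the droplet is nearly $\exp(cR^d)$, so $R^d\approx\ln L$ suffices to freeze it around the circle. Its remaining energy bias must be below $1/L$, which costs a further factor $1/L$. To prove this in the interacting system, we combine three known tools: the field reversal of Ding and Zhuang [3], the coarse graining of Fisher, Fröhlich and Spencer [13], and Hölder inequalities for traces, as used in Refs. [14,15].

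Section II defines the model and states the results. Section III derives trace inequalities and the upper bounds. Section IV develops a contour estimate that is uniform in $L$, and Sec. V uses it to bound the tunneling time of a droplet. The lower bounds are obtained in Sec. VI, and Sec. VII contains the conclusions. An Appendix controls the change of the free energy under reversals of the field. The lattice spacing, $\hbar$ and $k_B$ are set to one.

## II. Lattice $\lambda\varphi^4_{d+1}$ model with quenched disorder

Let $\Lambda\subset\mathbb Z^d$ be a cube and let $L\ge1$ be the compactified length, or inverse temperature. The fields $\varphi_x(\tau)$ have period $L$ and equal $v=\mu/\sqrt\lambda$ outside $\Lambda$. The action is

$$
S=\int_0^L d\tau\Big\{\sum_{x\in\Lambda}\Big[\tfrac12\dot\varphi_x^2+\tfrac\lambda4(\varphi_x^2-v^2)^2-h_x\varphi_x\Big]+\tfrac12\sum_{\langle xy\rangle}(\varphi_x-\varphi_y)^2\Big\}. \tag{1}
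$$

The $h_x$, $x\in\mathbb Z^d$, are independent centered Gaussian variables of variance $\varrho^2$. We write $\mathbb E$ and $\mathbb P$ for the disorder, and $\langle\cdot\rangle$ and $\mathrm{Prob}$ for the path measure at fixed disorder. A semicolon denotes a covariance. Define

$$
c_x(\tau)=\langle\varphi_x(0);\varphi_x(\tau)\rangle,\qquad G_p(\tau)=\frac1{|\Lambda|}\sum_{x\in\Lambda}\mathbb E\,[c_x(\tau)^p],\qquad G=G_1. \tag{2}
$$

**Main result.** Fix $d\ge3$ and $\mu>0$. There are constants $\lambda_0,K_0>0$, depending only on $d$ and $\mu$, such that the following holds for $0<\lambda\le\lambda_0$ and $0<\lambda\varrho^2\le\lambda_0$. Put

$$
\Theta(\tau)=\exp\Big\{-\frac{K_0}{\lambda\varrho^2}\big[\ln\tau\,(\ln\ln\tau)^4\big]^{1-2/d}\Big\}=\tau^{-o(1)}. \tag{3}
$$

(a) The system is ordered. For all sufficiently large $\Lambda$ and all $L\ge1$,

$$
|\Lambda|^{-1}\sum_{x\in\Lambda}\mathbb E\langle\varphi_x\rangle\ge v/2. \tag{4}
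$$

(b) For each $p\ge1$, all sufficiently large $L$, and every $\Lambda$ of side at least $\ln L$,

$$
\frac{\Theta(L)}{L}\le G_p(L/2)\le\frac{C_p}{L}. \tag{5}
$$

(c) For all sufficiently large $\tau$, all $4\tau\le L\le\infty$, and every $\Lambda$ of side at least $\ln\tau$,

$$
\Theta(\tau)\le\int_\tau^{L/2}G(\tau')\,d\tau'\le C_1. \tag{6}
$$

The constants $C_p$ and the thresholds may depend on $d,\mu,\lambda,\varrho,p$, but not on $\Lambda$ or $L$. Statement (a) identifies the phase, and (b) and (c) express generic scale invariance. Equation (5) passes to every infinite-volume limit.

For the proofs we rescale: $u=\varphi/v$, $\eta=h/v$, $g=\lambda/\mu^2$ and $\epsilon=\varrho/v$. Then $\eta_x$ has variance $\epsilon^2=\lambda\varrho^2/\mu^2$, and we assume $g,\epsilon\le1$. With $W(u)=\mu^2(u^2-1)^2/4$, the potential and the Hamiltonian are

$$
U_\eta(u)=\tfrac12\sum_{\langle xy\rangle}(u_x-u_y)^2+\sum_{x\in\Lambda}[W(u_x)-\eta_xu_x],\qquad H_\eta=-\frac g2\nabla_u^2+\frac{U_\eta}g. \tag{7}
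$$

Let $Z(\eta)=\mathrm{Tr}\,e^{-LH_\eta}$ and $F(\eta)=(g/L)\ln Z(\eta)$. The function $F$ is convex, and $\partial F/\partial\eta_x=\langle u_x\rangle$ for $x\in\Lambda$. The letters $C$ and $c$ denote positive constants that depend only on $d$ and $\mu$ and may change from line to line.

## III. Trace inequalities in the imaginary-time formalism

The estimates of this section hold for an arbitrary field $\eta$. We use two standard facts. First, the path measure satisfies the FKG inequality: increasing functionals have nonnegative covariance [16]. Second, for a real function $O(u)$,

$$
\langle O(0);O(\tau)\rangle=Z^{-1}\sum_{m,n}\big|O_{mn}-\langle O\rangle\delta_{mn}\big|^2e^{-(L-\tau)E_m-\tau E_n}, \tag{8}
$$

in the eigenbasis of $H_\eta$. This is a nonnegative quadratic form in $O$. It is symmetric about $\tau=L/2$ and nonincreasing on $[0,L/2]$.

We begin with time increments. For functions $\psi_x$ of bounded variation on the circle, with $\int\psi\,du=-\int u\,d\psi$,

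$$
\Big\langle\exp\sum_x\int\psi_x\,du_x\Big\rangle\le\exp\Big(\frac g2\sum_x\int\psi_x^2\,d\tau\Big). \tag{9}
$$

This is Gaussian domination [14] in the time direction. To derive it, discretize time with step $t$ and use the positive transfer operator $e^{gt\nabla^2/4}e^{-tU/g}e^{gt\nabla^2/4}$. Completing the square shows that each factor $e^{\psi\cdot(u'-u)}$ inserts $e^{gt|\psi|^2/2}$ times a translation operator. Translations are unitary, so Hölder's inequality for traces removes them. The limit $t\to0$ gives Eq. (9).

Divide the circle into $J=\lfloor L\rfloor$ slabs $I_j$ of length $\ell=L/J\in[1,2]$. Let $\bar u_{x,j}$ be the average of $u_x$ over $I_j$. For any set $X$ of pairs $(x,j)$,

$$
\Big\langle\exp\Big[\frac1g\sum_{(x,j)\in X}\int_{I_j}(u_x-\bar u_{x,j})^2d\tau\Big]\Big\rangle\le C^{|X|}. \tag{10}
$$

Indeed, the integral equals $\sum_{k\ge1}a_k^2$, where the cosine coefficients $a_k$ have the form $\int\psi_k\,du_x$. The $\psi_k$ are orthogonal sine functions on $I_j$ with norm $\ell/\pi k$. Write $e^{a_k^2/g}$ as the average of $e^{\sqrt{2/g}\,a_k\xi_k}$ over a standard Gaussian $\xi_k$, and apply Eq. (9). Each pair contributes at most $\prod_k(1-8/\pi^2k^2)^{-1/2}<\infty$.

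Next we compare the system with one in which some sites are pinned and others are reflected. Choose $\Gamma\subset\Lambda$, signs $\omega_x$ on $\Gamma$, and signs $\sigma_x$ that equal $1$ outside $\Lambda$. Put $w_x=\omega_x$ on $\Gamma$ and $w_x=\sigma_xu_x$ elsewhere, and define

$$
\Phi(u)=U_\eta(u)-U_{\sigma\eta}(w)-\tfrac12\sum_{x\in\Gamma}W(u_x). \tag{11}
$$

If such a choice is made for each $j$ in a set $\mathcal J$ of slabs, then

$$
\Big\langle\exp\Big[\frac1g\sum_{j\in\mathcal J}\int_{I_j}\Phi_j\,d\tau\Big]\Big\rangle\le\prod_{j\in\mathcal J}\exp\Big\{\frac\ell g\big[F(\sigma_j\eta)-F(\eta)\big]+C|\Gamma_j|\Big\}. \tag{12}
$$

To prove this, set $\Phi_j=0$ for $j\notin\mathcal J$. By the Feynman–Kac formula and Hölder's inequality, the left side is

$$
Z^{-1}\mathrm{Tr}\prod_je^{-\ell(H_\eta-\Phi_j/g)}\le\prod_j\big[Z^{-1}\mathrm{Tr}\,e^{-L(H_\eta-\Phi_j/g)}\big]^{1/J}.
$$

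After the reflection $u\to\sigma u$ off $\Gamma$, the operator $H_\eta-\Phi/g$ splits into commuting parts. One is the Hamiltonian $H'$ with field $\sigma\eta$ and with $\Gamma$ pinned at $\omega$. The others are single-site operators $-\frac g2\partial^2+W/2g$ on $\Gamma$. Since $L\ge1$, the Golden–Thompson inequality bounds each single-site trace by $(2\pi g)^{-1/2}\int e^{-W/2g}du\le4/\mu$.

Now restrict $H_{\sigma\eta}$ to wave functions that are, at each $x\in\Gamma$, a fixed Gaussian packet with position mean $\omega_x$ and variance $g$. The restriction equals $H'+[\frac18+d+\mu^2(1+\frac34g)]|\Gamma|$. The min–max principle therefore gives $\mathrm{Tr}\,e^{-LH'}\le e^{CL|\Gamma|}Z(\sigma\eta)$, and Eq. (12) follows.

As a first application, take $\Gamma=\{x\}$ and all signs positive in every slab. Jensen's inequality gives $\langle\Phi\rangle\le C$. With $q_x=\langle(u_x-1)^2\rangle$, this implies

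$$
\tfrac12\langle W(u_x)\rangle\le C+\tfrac12\eta_x^2+\tfrac12q_x+\tfrac12\sum_{y\sim x}q_y .
$$

Since $\frac12W(u)\ge(2d+\frac12)(u-1)^2-C$, we get $q\le C+\frac12\eta^2+\frac12\mathcal Aq$, where $\mathcal A$ averages over nearest neighbors. Iteration yields

$$
\langle u_x^2\rangle\le C(1+\zeta_x),\qquad \zeta=\sum_{n\ge0}2^{-n-1}\mathcal A^n\eta^2 . \tag{13}
$$

The kernel defining $\zeta$ is symmetric and stochastic. With the same $\zeta$, Eq. (13) holds for every field bounded in modulus by $|\eta|+1$.

The upper bounds now follow. The local susceptibility is $\chi_x=\partial\langle\varphi_x\rangle/\partial h_x=\int_0^Lc_x\,d\tau$. Gaussian integration by parts in $h_x$ and Eq. (13) bound $\mathbb E[\chi_x(1+\zeta_x)^{p-1}]$ uniformly in $\Lambda$ and $L$. Equations (8) and (13) give $2\tau c_x(\tau)\le\chi_x$ for $\tau\le L/2$, and $c_x\le Cv^2(1+\zeta_x)$. Hence

$$
\int_0^{L/2}G\,d\tau\le C_1,\qquad G_p(\tau)\le\frac{C_p}{2\tau},\qquad \mathbb E[\chi_x^p]\le C_pL^{p-1}. \tag{14}
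$$

## IV. Contours and their probabilities

In this section we bound the probability of finding domain walls in prescribed slabs. The field $\eta$ is still arbitrary. Let $R$ be a large power of two and let $r$ be the smallest power of two with $r\ge(\ln R)^4$. Fix a cube $B\subset\Lambda$ of side $R$. Tile $\mathbb Z^d$ by *cells* of side $r$, aligned with $B$, and tile the cells by *blocks* of side $b$. The constant $b$ is a power of two, chosen below.

For a finite set $A$, let $\partial A$ be its set of boundary edges. We use the standard isoperimetric inequalities

$$
|A|\le|\partial A|^{d/(d-1)},\qquad \min(|A\cap Q|,|Q\setminus A|)\le C\rho\,|\partial A\cap Q|,
$$

where $Q$ is a rectangular box with sides at most $\rho$.

### A. Contours in one slab

Fix a slab and suppress its index. Let $\nu_x$ be the sign of $\bar u_x$, with $\nu_x=1$ if $\bar u_x=0$. Put $e_x=0$ outside $\Lambda$, and inside $\Lambda$ put

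$$
e_x=\int_I\Big[\tfrac12W(u_x)+\tfrac14\sum_{y\sim x}(u_x-u_y)^2+(u_x-\bar u_x)^2\Big]d\tau. \tag{15}
$$

We have $|u_x-\nu_x|\le\big||u_x|-1\big|+2|u_x-\bar u_x|$. Hence there are constants $C_*$ and $\kappa$, with $C_*\kappa\le1/256$, such that

$$
\int_I(u_x-\nu_x)^2d\tau\le C_*e_x,\qquad \max(e_x,e_y)\ge\kappa\ \text{ if }x\sim y,\ \nu_x\ne\nu_y. \tag{16}
$$

The second bound follows from the first and $2\le|u_x-\nu_x|+|u_x-u_y|+|u_y-\nu_y|$. We fix $b\ge4d\,3^dC_*$.

The *weight* of a block is $\lfloor\sum_xe_x/\kappa\rfloor$, with the sum taken over the block. A block is *bad* if its weight is positive, and good otherwise. A *contour* $\gamma$ is a connected component of bad blocks, where blocks that touch at a corner count as connected. Its total weight is $n(\gamma)$.

By Eq. (16), each edge across which $\nu$ changes has an endpoint in a contour, and we assign the edge to that contour. A lattice plaquette meets at most one contour. The edges of $\gamma$ therefore meet every plaquette an even number of times, so they form the boundary of a unique finite set $A(\gamma)$. This set lies in $\Lambda$ and in the smallest box containing $\gamma$, and $|A(\gamma)|\le Cn(\gamma)^{d/(d-1)}$. The set $\{\nu=-1\}$ is the symmetric difference of all the $A(\gamma)$.

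The disorder can favor isolated small contours, so we keep only those that are large or crowded. Assign each contour to the cell containing its lexicographically first site. List the weights in a cell as $n^{(1)}\ge n^{(2)}\ge\cdots$. For a small constant $a\le1/b$, let $N$ be the largest index with $n^{(N)}\ge arN^{-1/d}$. The first $N$ contours form the *cluster* of the cell, which is empty if there is no such index.

We *retain* a cluster if $\gamma\cup A(\gamma)$ meets $B$ for one of its contours. In slab $j$, let $n_j$ be the total retained weight and $n_j(Q)$ its part in the cell $Q$. Let $A_j$ be the symmetric difference of the retained sets $A(\gamma)$, and put $\sigma=1-2\,\mathbf 1_{A_j}$. This selection has two properties.

The first property limits the entropy. Let $\mathcal T_n$ be the family of sets of at most $n$ sites in which every connected component meets $B$ and has at least $r$ sites. Then *the $b$-neighborhood of the retained contours lies in some $T\in\mathcal T_{Cn_j}$.* To see this, note that a cluster has weight at least $arN^{1-1/d}\ge ar$. Its $N$ first sites can be joined through a grid of spacing about $rN^{-1/d}$, using $CrN^{1-1/d}$ sites. A retained cluster can be joined to $B$ by a path of length at most $C$ times its weight. Adding $r$ further sites per cluster gives $T$.

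A set in $\mathcal T_n$ is described by at most $n/r$ starting points in $B$ and by walks of total length at most $2n$. Since $r\ge\ln R$, it follows that $|\mathcal T_n|\le e^{Cn}$.

The second property is that the discarded contours matter little. For each cell $Q\subset B$,

$$
\sum_{x\in Q}|\bar u_x-\sigma_x|\le r^d/8+Cn_j(Q). \tag{17}
$$

A contour that is in no cluster has $1\le n^{(i)}<ar\,i^{-1/d}$. Its diameter is less than $r$, so only $3^d$ cells can contribute such contours to $Q$. For each of these cells, using $d\ge3$,

$$
\sum_{i>N}(n^{(i)})^{d/(d-1)}\le(ar)^{d/(d-1)}\sum_{i\le(ar)^d}i^{-1/(d-1)}\le C(ar)^d .
$$

This bounds both their weights and their enclosed volumes. By Eq. (16), $|\bar u_x-\nu_x|\le1/16$ in good blocks, and its sum over a bad block is at most $C$ times the weight. Equation (17) follows once $a$ is fixed small enough.

We now introduce the observables. Let $\theta(m)=\min\{1,(\frac12-m)_+\}$ and

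$$
m_Q=r^{-d}\sum_{x\in Q}u_x,\qquad M=R^{-d}\sum_{x\in B}u_x,\qquad y=(r/R)^d\sum_{Q\subset B}\theta(m_Q).
$$

A subscript $j$ means evaluation on the slab averages, and an argument $\tau$ means evaluation on $u(\tau)$.

Call $Q$ *mixed* in slab $j$ if $n_j(Q)\ge c_1r^{d-1}$, where $c_1$ is a small constant. The minority sign of $\sigma$ in $Q$ occupies at most $Crn_j(Q)$ sites, by isoperimetry. In an unmixed cell this is at most $r^d/8$. Equation (17) then shows that $|m_{Q,j}|\ge\frac12$, with the majority sign. In either case $r^d\theta(m_{Q,j})$ differs from $|A_j\cap Q|$ by at most $Crn_j(Q)$. Thus

$$
\big|R^dy_j-|A_j\cap B|\big|\le Crn_j,\qquad |A_j|\le Cn_j^{d/(d-1)}. \tag{18}
$$

### B. Peierls estimate

The $b$ layers of sites around the retained contours lie in good blocks, of which there are at most $3^dn_j$. So for some $0\le k<b$, the layer at sup-norm distance $k+1$ has $\sum e_x\le3^d\kappa n_j/b$. Take the smallest such $k$. Let $\Gamma$ be the set of sites of $\Lambda$ within distance $k$ of the retained contours, and put $\omega=\sigma\nu$ on $\Gamma$.

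We call $(n_j,\Gamma,A_j,\omega)$ the *label* of the slab. Both $\Gamma$ and $\partial A_j$ lie in a set $T\in\mathcal T_{Cn_j}$, so there are at most $e^{Cn}$ labels of weight $n$.

The sign $\sigma$ is constant across edges that avoid $\Gamma$. The sign $\sigma\nu$ is constant across edges that meet $\Gamma$, since such edges touch no other contour. Equation (11) therefore becomes

$$
\Phi=\sum_{x\in\Gamma}\big[\tfrac12W(u_x)-\eta_x(u_x-\nu_x)\big]+\tfrac12\sum_{\langle xy\rangle\cap\Gamma\ne\emptyset}(u_x-u_y)^2-\tfrac12\sum_{x\in\Gamma,\ y\notin\Gamma,\ x\sim y}(u_y-\nu_y)^2 .
$$

By Eq. (16), $|\eta_x|\int_I|u_x-\nu_x|\le e_x/2+C_*\eta_x^2$. The time integral of the last term has modulus at most $dC_*3^d\kappa n_j/b\le\kappa n_j/4$. Since $\sum_\Gamma e_x\ge\kappa n_j$, every path with this label satisfies

$$
\int_{I_j}\Big[\Phi+\sum_{x\in\Gamma}(u_x-\bar u_x)^2\Big]d\tau\ge\frac{\kappa n_j}4-C_*\sum_{x\in\Gamma}\eta_x^2. \tag{19}
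$$

Prescribe labels in any set $\mathcal J$ of slabs. Apply Markov's inequality to the exponential of $1/2g$ times the sum of the left sides of Eq. (19). The Cauchy–Schwarz inequality and Eqs. (10) and (12) give

$$
\mathrm{Prob}(\text{these labels})\le\prod_{j\in\mathcal J}\exp\Big[-\frac{\kappa n_j/4-\Delta_j}{2g}+Cn_j\Big], \tag{20}
$$

where

$$
\Delta_j=C_*\sum_{x\in\Gamma_j}\eta_x^2+2\big[F(\sigma_j\eta)-F(\eta)\big]_+ .
$$

The disorder enters only through static field reversals, although the walls may move from slab to slab. This is why Eq. (20) is uniform in $L$.

## V. Tunneling time of a large droplet

We now lower the field in $B$, replacing $\eta$ by $\eta^s=\eta-s\mathbf 1_B$ with $0\le s\le K/R$. The corresponding average is $\langle\cdot\rangle_s$. We show that this shift creates a droplet, and that the droplet tunnels very slowly throughout the range of $s$. Below, $o(1)$ refers to $R\to\infty$ and is uniform in $\Lambda$, $L$, $s$ and the position of $B$.

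First we choose $K$. Reflecting $u$ in $B$ reverses the field there and adds $2\sum_{\partial B}u_xu_y$ to the potential. The reversed field has the law of $\eta+s\mathbf 1_B$. Convexity of $F$, Jensen's inequality and Eq. (13) give

$$
2sR^d\,\mathbb E\langle M\rangle_s\le\mathbb EF(\eta+s\mathbf 1_B)-\mathbb EF(\eta-s\mathbf 1_B)\le CR^{d-1}.
$$

Fix $K$ so that $\mathbb E\langle M\rangle_{K/R}\le1/8$. Average the inequality $\frac12-m_Q\le\theta(m_Q)(1+|m_Q|)$ over cells, paths and disorder. The Cauchy–Schwarz inequality, $\theta^2\le\theta$ and Eq. (13) then give a constant $P_0\in(0,\frac14]$ with

$$
\mathbb E\langle y(0)\rangle_{K/R}\ge4P_0. \tag{21}
$$

Next we restrict the disorder. Say that $T$ *carries* a finite set $A$ if it contains both endpoints of every edge of $\partial A$. Write $\sigma_A=1-2\,\mathbf 1_A$. The Appendix constructs an event $\Omega$, with $\mathbb P(\Omega)=1-o(1)$, on which

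$$
|F(\sigma_A\eta-s\mathbf 1_B)-F(\eta^s)|\le C\epsilon n,\qquad\sum_{x\in T}\eta_x^2\le C\epsilon^2n. \tag{22}
$$

These bounds hold for all $n\ge R$, all $T\in\mathcal T_n$, all $A$ carried by $T$, and all $s=iK/R^2$ with $i=0,\dots,R$. On $\Omega$ we also have

$$
\sum_{x\in B}\zeta_x\le2\epsilon^2R^d,\qquad\sum_{x\in B}\eta_x\ge-R^{d-1}. \tag{23}
$$

We assume $\eta\in\Omega$ for the rest of this section.

At $s=0$, each label of weight $n\ge R$ has $\Delta\le C\epsilon n$. For small $\epsilon$ and $g$, Eq. (20) and the count of labels give

$$
\mathrm{Prob}_0(n_j\ge R)\le e^{-R}. \tag{24}
$$

When $n_j<R$, Eqs. (17) and (18) give $y_j=o(1)$ and $M_j\ge\frac78-o(1)$. Equation (13) controls the exceptional paths and fields, so $\mathbb E\langle M\rangle_0\ge\frac34$ for a fixed large $R$. Tiling a large $\Lambda$ by such cubes, and using Eq. (13) on the remainder, proves statement (a).

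For general $s$, fix a small $\delta\le P_0$. Call slab $j$ *costly* if $\delta\le y_j\le2\delta$ or if $n_j\ge R^{d-1}/\delta$. For large $R$, every costly slab satisfies

$$
n_j\ge c\delta R^{d-1},\qquad |A_j\cap B|\le C\delta^{1/d}Rn_j. \tag{25}
$$

This is immediate if $n_j\ge R^{d-1}/\delta$. Otherwise Eq. (18) gives $\delta R^d/2\le|A_j\cap B|\le3\delta R^d$, and both bounds follow from $|A_j\cap B|^{1-1/d}\le Cn_j$.

To bound $\Delta_j$ for the field $\eta^s$, use $\sigma_A\eta^s=\sigma_A\eta-s\mathbf 1_B+2s\mathbf 1_{A\cap B}$. The derivatives of $F$ are bounded by $C(1+\zeta_x)$. Remove the last term, round $s$ to a multiple of $K/R^2$, and apply Eqs. (22) and (23):

$$
F(\sigma_j\eta^s)-F(\eta^s)\le C\epsilon n_j+CKR^{d-2}+\frac{CK}R\big(|A_j\cap B|+\epsilon^2R^d\big).
$$

For labels that obey Eq. (25), it follows that

$$
\Delta_j\le Cn_j\big[\epsilon+K\delta^{1/d}+K\epsilon^2/\delta+o(1)\big].
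$$

Choose $\delta$ small, and then $\epsilon$ small, so that $\Delta_j\le\kappa n_j/8$. For small $g$, summing Eq. (20) over labels gives

$$
\mathrm{Prob}_s(j\text{ costly})\le e^{-R},\qquad\Big\langle\exp\sum_{j\in\mathcal J}n_j\mathbf 1_{\{j\text{ costly}\}}\Big\rangle_s\le2^{|\mathcal J|}. \tag{26}
$$

The second bound follows by expanding $\prod_j(1+e^{n_j}\mathbf 1_{\{j\text{ costly}\}})$. The conditions on $\epsilon$ and $g$ define $\lambda_0$. From now on, $K$ and $\delta$ are absorbed into the constants.

A *passage* from slab $j$ to slab $j+k$ is the following event: one of $y_j,y_{j+k}$ is below $\delta$, the other is above $2\delta$, and all intermediate values lie in $[\delta,2\delta]$. We claim that there is $\alpha=\alpha(d,\mu)>0$ such that

$$
\mathrm{Prob}_s(\text{a passage starts at }j)\le\tau_R^{-2},\qquad\tau_R=\exp(\alpha R^d/r). \tag{27}
$$

Let $\mathcal N$ be the total weight of the costly slabs among $j,\dots,j+k$. By Eq. (26), $\mathrm{Prob}_s(\mathcal N\ge z)\le2^{k+1}e^{-z}$. There are three cases.

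1. **$k>R$.** Every intermediate slab is costly, so $\mathcal N\ge c(k-1)R^{d-1}$. The probability, summed over $k$, is at most $e^{-cR^d}$.

2. **$k\le R$ and $\mathcal N\ge\delta c_1R^d/4r$.** The probability, summed over $k$, is at most $e^{-cR^d/r}$.

3. **$k\le R$ and $\mathcal N<\delta c_1R^d/4r$.** An end slab that is not costly has weight below $R^{d-1}/\delta$. The total weight of all $k+1$ slabs is thus at most $\delta c_1R^d/2r$, and at most $\frac\delta2(R/r)^d$ cells are ever mixed. Since $y$ changes by more than $\delta$, at least $\frac\delta2(R/r)^d$ cells are never mixed and yet change sign. In each of them, $m_Q$ jumps by at least one between two consecutive slabs.

   Such a jump equals $r^{-d}\sum_{x\in Q}\int\psi\,du_x$ for a tent function with $\int\psi^2\le4$. By Eq. (9), jumps in $N$ specified cells, with specified times and signs, have probability at most $e^{-Nr^d/8g}$. There are at most $(2R+1)^{(R/r)^d}=e^{o(R^d)}$ specifications, so this case contributes at most $e^{-cR^d}$.

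Adding the three cases proves Eq. (27).

## VI. Disorder effects in the connected correlation function

It remains to turn slow tunneling into a lower bound on the quenched correlation. Define

$$
f=\min\{1,(y/\delta-1)_+\},\qquad P(s)=\langle f(0)\rangle_s,\qquad D_s(\tau)=\langle M(0);M(\tau)\rangle_s .
$$

The observable $f$ equals $0$ for $y\le\delta$ and $1$ for $y\ge2\delta$, so it records whether the droplet is present.

Let $\eta\in\Omega$. For $\tau\in I_j$, we have $u_x(\tau)-\bar u_{x,j}=\int\psi\,du_x$, with $|\psi|\le1$ supported in $I_j$. Equation (9) gives $\langle|m_Q(\tau)-m_{Q,j}|\rangle_s\le Cr^{-d/2}$, and hence $\langle|f(\tau)-f_j|\rangle_s=o(1)$.

Suppose that $\tau\le\min(\tau_R,L/2)$. By Eqs. (26) and (27), with probability $1-o(1)$ the slabs containing $0$ and $\tau$ are not costly and no passage occurs between them. The two values $f_j$ then agree and lie in $\{0,1\}$. Therefore

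$$
\langle f(0);f(\tau)\rangle_s=P(s)[1-P(s)]+o(1). \tag{28}
$$

Both $-f$ and $f+M/\delta$ are increasing functions of $u$. Moreover, $P'(s)=-(R^d/g)\int_0^L\langle f(0);M(\tau)\rangle_s\,d\tau$. The FKG inequality gives

$$
D_s(\tau)\ge\delta^2\langle f(0);f(\tau)\rangle_s,\qquad 0\le P'(s)\le\frac{R^d}{g\delta}\int_0^LD_s(\tau)\,d\tau. \tag{29}
$$

Equation (24) gives $P(0)=o(1)$ on $\Omega$. Since $y\le2\delta+f$, Eq. (21) gives $\mathbb E\,P(K/R)\ge2P_0$, so $P(K/R)\ge P_0$ with probability at least $P_0$. Both facts hold on an event $\Omega'\subset\Omega$ with $\mathbb P(\Omega')\ge P_0/2$.

For $\eta\in\Omega'$, let $\mathcal I\subset[0,K/R]$ be the interval on which $P_0/2\le P(s)\le P_0$. Then $\int_{\mathcal I}P'\,ds=P_0/2$, and Eqs. (28) and (29) imply

$$
\int_{\mathcal I}ds\int_0^LD_s\,d\tau\ge\frac{cg}{R^d},\qquad D_s(\tau)\ge c\quad\text{for }s\in\mathcal I,\ \tau\le\min(\tau_R,L/2). \tag{30}
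$$

Equations (8), (13) and (23) also give

$$
D_s(\tau)\le C,\qquad v^2D_s(\tau)\le R^{-d}\sum_{x\in B}c_x(\tau), \tag{31}
$$

where $c_x$ is evaluated in the field $\eta^s$.

We next account for the probability of the shift. The ratio of the Gaussian densities at $\eta^s$ and $\eta$ is $\exp[(s\sum_B\eta_x-s^2R^d/2)/\epsilon^2]$. By Eq. (23), it is at least $e^{-CR^{d-2}/\epsilon^2}$ on $\Omega$. Averaging over $s$, we obtain for every nonnegative function $X$ of the field

$$
\mathbb EX(\eta)\ge\frac RK\,e^{-CR^{d-2}/\epsilon^2}\,\mathbb E\Big[\mathbf 1_{\Omega'}\int_{\mathcal I}X(\eta^s)\,ds\Big]. \tag{32}
$$

To prove (b), take the smallest power of two $R$ with $\tau_R\ge L$. For large $L$ we have $R^d\le C\ln L\,(\ln\ln L)^4$ and $R\le\ln L$. Equations (30) and (31) give $|\mathcal I|\ge cg/(R^dL)$. For $s\in\mathcal I$, they also show, with Jensen's inequality, that $X=R^{-d}\sum_Bc_x(L/2)^p$ is at least $(cv^2)^p$. Disjoint translates of $B$ cover at least a fraction $2^{-d}$ of $\Lambda$. Equation (32) therefore gives

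$$
G_p(L/2)\ge\frac{cg\,(cv^2)^p}{R^{d-1}L}\,e^{-CR^{d-2}/\epsilon^2}\ge\frac{\Theta(L)}L
$$

for a suitable $K_0$ and large $L$. Together with Eq. (14), this proves Eq. (5).

To prove (c) for finite $L$, take the smallest power of two $R$ with $\tau_R\ge2\tau$. For $s\in\mathcal I$, we have $\int_0^\tau D_s\le C\tau$ and $\int_\tau^{2\tau}D_s\ge c\tau$. By symmetry about $L/2$, this gives $\int_0^LD_s\le C\int_\tau^{L/2}D_s$. Equation (30) then yields

$$
\int_{\mathcal I}ds\int_\tau^{L/2}D_s(\tau')\,d\tau'\ge\frac{cg}{R^d}.
$$

Apply Eqs. (31) and (32) with $X=R^{-d}\sum_B\int_\tau^{L/2}c_x$, and tile $\Lambda$ as before. This gives Eq. (6).

For $L=\infty$, fix $\Lambda$. Gaussian integration by parts gives, for every $L\le\infty$,

$$
\int_\tau^{L/2}\mathbb Ec_x\,d\tau'=\frac{\mathbb E[h_x\langle\varphi_x\rangle]}{2\varrho^2}-\int_0^\tau\mathbb Ec_x\,d\tau' .
$$

The finite-volume ground state is unique, and Eq. (13) provides domination. The right side thus converges as $L\to\infty$ to its ground-state value, which completes the proof of (c).

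We record three consequences. First, monotonicity and Eq. (14) give $G(\tau)=\tau^{-1+o(1)}$ as $L\to\infty$ at any fixed ratio $\tau/L\in(0,\frac12]$. Second, since $\chi_x\ge Lc_x(L/2)$,

$$
\Theta(L)\,L^{p-1}\le|\Lambda|^{-1}\sum_{x\in\Lambda}\mathbb E[\chi_x^p]\le C_pL^{p-1}. \tag{33}
$$

The mean local susceptibility stays bounded as the temperature vanishes, while every moment of order $p>1$ diverges. Third, Eq. (6) shows that at zero temperature no bound $G(\tau)\le\mathrm{const}\cdot\tau^{-1-\gamma}$ with $\gamma>0$ can hold uniformly in the volume.

## VII. Conclusions

We proved generic scale invariance in the ordered phase of the lattice quantum $\lambda\varphi^4_{d+1}$ model with a quenched random field, for $d\ge3$. It holds on an open set of couplings and for all large compactified lengths. The exponent is one, independently of the dimension, the coupling, the disorder strength and the order of the disorder moment.

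This establishes the phenomenon suggested in Ref. [6], but with a different exponent and a different mechanism. The $\tau^{-2}$ decay found there for one moment of the partition function is not the decay of the quenched correlation in our regime. Nor do the moments become disordered here. Gaussian integration turns $\mathbb E[Z^k]$ into $k$ copies of the pure model, coupled through the weight $\exp[\frac{\varrho^2}2\sum_x(\sum_i\int\varphi^i_x\,d\tau)^2]$. This coupling is ferromagnetic. By the second Griffiths inequality [16], each copy is at least as magnetized as the model with $\varrho=0$, to which the proof of Eq. (4) also applies. Every moment is therefore ordered for all $L\ge1$.

Our proof uses a fixed spatial lattice, weak coupling and weak disorder. It fixes the exponent, but does not show that the subleading factor $\Theta$ is optimal. At zero temperature it gives the integrated bound (6), and a pointwise infinite-volume bound remains open. Extensions to the whole ordered phase and to the strongly disordered phase are natural next problems.

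## Appendix: Free energy under reversals of the random field

Here we prove that Eqs. (22) and (23) hold with probability $1-o(1)$. The method adapts Refs. [3,13] to unbounded fields and to walls with many components.

The bounds in Eq. (23) follow from Chebyshev's inequality. For any finite set $Y$, we have $\sum_Y\zeta_x=\sum_zw_z\eta_z^2$, with $0\le w_z\le1$ and $\sum_zw_z=|Y|$. Hence

$$
\mathbb E\exp\Big(\sum_{x\in Y}\zeta_x/4\epsilon^2\Big)\le e^{|Y|/2}. \tag{A1}
$$

The same inequality holds with $\eta_x^2$ in place of $\zeta_x$. Since $|\mathcal T_n|\le e^{Cn}$, a union bound over $T$ and $n\ge R$ gives the second part of Eq. (22).

For the first part, fix $s$ and write $F_A=F(\sigma_A\eta-s\mathbf 1_B)$. Let $A$ and $A'$ differ on a set $Y$ with $|Y|\le V$. Given the field outside $Y$, the difference $X=F_A-F_{A'}$ is odd in the field on $Y$, so its conditional mean is zero. Equation (13) gives $|\nabla_YX|^2\le C\sum_Y(1+\zeta_x)$.

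We use the Maurey–Pisier inequality [17]. It states that a smooth centered function of independent $N(0,\epsilon^2)$ variables obeys $\|X\|_p\le C\epsilon\sqrt p\,\big\||\nabla X|\big\|_p$ for $p\ge2$. Apply it conditionally and use Eq. (A1). For $2\le p\le V$, this gives $\|X\|_p\le C\epsilon\sqrt{pV}$, and therefore

$$
\mathbb P\big(|F_A-F_{A'}|>C\epsilon\sqrt{pV}\big)\le e^{-p}. \tag{A2}
$$

Now let $A$ be carried by $T\in\mathcal T_n$, so that $|\partial A|\le dn$. Let $A^{(k)}$ be the union of the dyadic cubes of side $2^k$ that are more than half filled by $A$. Then $A^{(0)}=A$, and isoperimetry gives

$$
|A^{(k)}\triangle A^{(k+1)}|\le C2^kn .
$$

The two cubes adjacent to a boundary face of $A^{(k)}$ together contain at least $c2^{k(d-1)}\ge c4^k$ edges of $\partial A$. So $A^{(k)}$ has at most $N_k=Cn4^{-k}$ faces. It is empty at the first $k=k_*$ with $N_k<1$, and $4^{k_*}\le Cn$.

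We count the possible sets $A^{(k)}$ as both $A$ and $T$ vary. Each face is specified by a site of $T$ in an adjacent cube and one of $2d$ directions. Each component of $T$ can be traversed by a walk that starts in $B$ and has length at most twice the size of the component. List the $N\le N_k$ chosen sites in the order visited. The list is determined by:

- the positions at which a new component begins, with at most $2^N$ choices;
- at most $\min(N_k,n/r)$ starting points in $B$;
- $N$ displacement vectors of total $\ell^1$ length at most $2n$.

For $t=4^{-k}$, the number of displacement lists is at most $e^{2nt}(\sum_ze^{-t|z|_1})^N\le e^{2nt}(3/t)^{dN}$. The logarithm of the number of sets $A^{(k)}$ is therefore at most

$$
C(k+1)n4^{-k}+d\ln R\,\min(N_k,n/r)\le Cn2^{-3k/2}. \tag{A3}
$$

In the last step we used $\min(N_k,n/r)\le N_k^{3/4}(n/r)^{1/4}$ and $r\ge(\ln R)^4$.

Apply Eq. (A2) to all pairs $(A^{(k)},A^{(k+1)})$ that occur, with $V=C'2^kn$ and $p=C'n2^{-3k/2}$. For a large constant $C'$, the exponent $p$ is more than twice the logarithm of the number of pairs. Also $p\ge cn^{1/4}$ for $k<k_*$. Except with probability $Ce^{-cn^{1/4}}\ln n$, we then have for every $A$

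$$
|F_A-F_\emptyset|\le\sum_{k<k_*}C\epsilon n\,2^{-k/4}\le C\epsilon n .
$$

The failure probabilities, summed over $n\ge R$ and over the $R+1$ values of $s$, tend to zero. This proves Eq. (22).
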